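# Interactive Inference under Information Constraints via the Second-Derivative Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Liu, Sun, and Tyagi proved lower bounds for learning and testing discrete distributions with sequentially interactive protocols, under an arbitrary family of local information constraints. We give a short, elementary proof of both bounds. For testing, we use no prior, posterior, or information inequality. Maximizing the acceptance probability plus a quadratic yields one distribution at which a sum of second derivatives is large, while a martingale variance computation shows that such sums are small everywhere. The same computation, followed by one integration by parts, gives the learning bound.

## I. Introduction

In many statistical applications, the analyst sees only a short or privatized message about each sample. Users who speak in turn can tailor their messages to what has already been said, and a lower bound must account for every such strategy.

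For learning and uniformity testing of discrete distributions, Acharya, Canonne, Liu, Sun, and Tyagi [1] obtained lower bounds that do so for every family of constraints. They draw the unknown distribution at random. The next sample is then correlated with the earlier messages, and most of their proof goes into controlling this correlation through mutual information. This suggests a question:

> *Can these bounds be proved by analyzing the protocol at one fixed distribution at a time, where the next sample is independent of the past?*

We show that they can. We regard the behavior of a protocol as a polynomial in the unknown distribution, and bound its first two derivatives pointwise. A good estimator must have large first derivatives somewhere, and a good test must have large second derivatives somewhere.

### A. The setting

We use the model of [1]. Users $1,\dots,n$ hold independent samples $X_1,\dots,X_n$ from an unknown distribution $\mathbf p$ on $[2k]$. The constraint is a family $\mathcal W$ of channels from $[2k]$ to a countable set $\mathcal Y$. There are two standard examples.

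- **Communication constraints.** $\mathcal W_\ell$ contains all channels with outputs in $\{0,1\}^\ell$.
- **Local differential privacy (LDP) constraints.** $\mathcal W_\varrho$ contains all channels with $W(y\mid x)\le e^\varrho W(y\mid x')$ for all $x,x',y$.

A *(sequentially) interactive protocol* has a public random variable $U$, independent of the samples. User $t$ picks $W_t\in\mathcal W$ as a function of $(U,Y_1,\dots,Y_{t-1})$ and announces $Y_t\sim W_t(\cdot\mid X_t)$. A server sees the *transcript* $(U,Y_1,\dots,Y_n)$. Any coins used to pick channels or to process the transcript may be included in $U$. The protocol is *public-coin noninteractive* if each $W_t$ depends on $U$ alone.

Write $\mathbf u$ for the uniform distribution on $[2k]$, and $d_{\rm TV}(\mathbf p,\mathbf q)=\frac12\|\mathbf p-\mathbf q\|_1$.

- **Distribution learning.** An $(n,\varepsilon)$-estimator outputs $\hat{\mathbf p}$ such that, for every $\mathbf p$, we have $d_{\rm TV}(\hat{\mathbf p},\mathbf p)\le\varepsilon$ with probability at least $99/100$.
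- **Uniformity testing.** An $(n,\varepsilon)$-test accepts with probability at least $99/100$ if $\mathbf p=\mathbf u$, and with probability at most $1/100$ if $d_{\rm TV}(\mathbf p,\mathbf u)\ge\varepsilon$.

### B. Our results

The bounds involve the *channel information matrix* of [2], the $k\times k$ positive semidefinite matrix

$$
H(W)_{ij}=\sum_{y}\frac{\big(W(y\mid 2i-1)-W(y\mid 2i)\big)\big(W(y\mid 2j-1)-W(y\mid 2j)\big)}{\sum_x W(y\mid x)} .
$$

Here and below, outputs that have probability zero under every input are discarded. Let $\|\mathcal W\|_{\rm op}$, $\|\mathcal W\|_*$ and $\|\mathcal W\|_F$ be the suprema over $W\in\mathcal W$ of the operator norm, the nuclear norm (that is, the trace) and the Frobenius norm of $H(W)$. We reprove the two main theorems of [1], with explicit constants.

**Learning.** The first bound depends on the nuclear norm alone.

**Theorem 1.** *Let $0<\varepsilon\le 1/8$. Every interactive $(n,\varepsilon)$-estimator using $\mathcal W$ has*

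$$
n\ \ge\ \frac{k^2}{3600\,\varepsilon^2\,\|\mathcal W\|_*}.
$$

**Testing.** The second also involves the operator norm.

**Theorem 2.** *Let $0<\varepsilon\le 1/4$. Every interactive $(n,\varepsilon)$-test using $\mathcal W$ has*

$$
n\ \ge\ \frac{k}{81\,\varepsilon^2\sqrt{\|\mathcal W\|_{\rm op}\|\mathcal W\|_*}}.
$$

A zero denominator means that no such protocol exists. The statements in [1] leave the range of $\varepsilon$ implicit, and the ranges above contain those treated by the proofs there. Some restriction is necessary: the channel $x\mapsto\lceil x/2\rceil$ has $H(W)=0$, yet it suffices for both tasks when $\varepsilon>1/2$.

*LDP and communication constraints.* Inserting the norm bounds of Lemma 5 gives the following.

**Corollary 3.** *For $\varrho\in(0,1]$ and $\varepsilon$ as above, interactive protocols need the following numbers of users.*

| Constraint | Learning | Testing |
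|---|---|---|
| $\mathcal W_\ell$ | $\Omega\big(k^2/(\varepsilon^2 2^\ell)\big)$ | $\Omega\big(k/(\varepsilon^2 2^{\ell/2})\big)$ |
| $\mathcal W_\varrho$ | $\Omega\big(k^2/(\varepsilon^2\varrho^2)\big)$ | $\Omega\big(k/(\varepsilon^2\varrho^2)\big)$ |

*Noninteractive protocols.* Changing one line of the proof also gives the public-coin testing bound of [2] (Proposition 6). That bound and Theorem 2 are the two lower bounds behind the separation example in [1]. We do not revisit the protocols for that example.

### C. Prior work

*Interactive testing.* The proof of Theorem 2 in [1] has three stages.

1. Le Cam's method, Pinsker's inequality, the chain rule for Kullback–Leibler (KL) divergence, and a chi-square bound reduce the problem to the posterior mean of a random sign vector.
2. A second use of Pinsker's inequality bounds this posterior mean by coordinatewise mutual informations.
3. An "average information bound" controls their sum, using convexity, a second chain rule, and a second chi-square bound.

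The LDP case was proved earlier in [3], [4], also through divergences. The recent extension to quantum measurements in [5] keeps the route through posterior means and mutual information.

We replace these stages by the second-derivative test and a variance computation. From [1] we keep the insight that the operator norm limits how well one message can exploit the past, while the nuclear norm limits how much the past can contain.

*Interactive estimation.* In [1], Theorem 1 follows from the average information bound and an Assouad-type lemma; this method is generalized in [6]. Another approach combines the additivity of Fisher information with the van Trees inequality [7], [8]. Chen and Özgür [9] extend it to $\ell_1$ and other losses through Efroimovich's entropy inequality and a maximum-entropy bound. Our learning proof belongs to this second family. Equation (7) below is the usual Fisher information bound, and the integration by parts is an $\ell_1$ version of the one behind van Trees's inequality. The main new contribution is the testing proof.

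*Second-derivative arguments.* Bhattacharyya [10] used higher derivatives of the likelihood to bound the variance of estimators. In complexity theory, Raz and Tal [11] and Wu [12] bound a distinguishing advantage by following second derivatives of an acceptance probability along a random walk. Closer to our problem, Lee and Wadhwa [13] bound the Fisher information of an adaptive transcript with respect to the variance of a Gaussian prior. They work with noisy linear queries, for which the posterior stays Gaussian and can be tracked explicitly. Adding a convex function and inspecting a maximizer, as we do, is the textbook device for proving the weak maximum principle [14]. We have not seen it used for lower bounds of the present kind.

## II. Preliminaries

**Lower bound construction.** We use Paninski's perturbations [15], with real parameters in place of signs. For $\theta\in\Theta:=[-3/4,3/4]^k$, let

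$$
\mathbf p_\theta(2i-1)=\frac{1+\theta_i}{2k},\qquad \mathbf p_\theta(2i)=\frac{1-\theta_i}{2k}\qquad(i\in[k]).
$$

Then $\mathbf p_0=\mathbf u$ and $d_{\rm TV}(\mathbf p_\theta,\mathbf u)=\|\theta\|_1/(2k)$. We write $\mathbb E_\theta$ for expectation when the samples come from $\mathbf p_\theta$, and $\partial_i$ for $\partial/\partial\theta_i$.

**One message.** For a channel $W$, define $\sigma(y)>0$ and $v(y)\in\mathbb R^k$ by

$$
\sigma(y)=\sum_xW(y\mid x),\qquad v(y)_i=\frac{W(y\mid 2i-1)-W(y\mid 2i)}{\sigma(y)}.
$$

Directly from the definitions,

$$
\|v(y)\|_1\le1,\qquad \sum_y\sigma(y)v(y)=0,\qquad \sum_y\sigma(y)v(y)v(y)^{\top}=H(W). \tag{1}
$$

On a sample from $\mathbf p_\theta$, the channel outputs $y$ with probability

$$
\frac{\sigma(y)}{2k}\big(1+\langle\theta,v(y)\rangle\big). \tag{2}
$$

The factor in parentheses is at least $1/4$ for $\theta\in\Theta$.

**Interactive protocols.** Fix a protocol, and let $V_t=v(Y_t)$, computed for the channel $W_t$. Given $(U,Y_1,\dots,Y_{t-1})$, which we call the *past*, $Y_t$ has law (2) for this channel. Hence every bounded function $\phi$ of the transcript satisfies

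$$
\mathbb E_\theta[\phi]=\mathbb E_0[\phi\,L(\theta)],\qquad L(\theta):=\prod_{t=1}^n\big(1+\langle\theta,V_t\rangle\big). \tag{3}
$$

The coefficients of the polynomial $L$ are bounded by $2^n$ in absolute value. So $\mathbb E_\theta[\phi]$ is a polynomial in $\theta$, and we may differentiate (3) under the expectation.

**Organization.** Section III bounds the derivatives of these polynomials. Sections IV and V deduce Theorems 1 and 2.

## III. Derivative bounds

The following lemma is the only step of either proof that uses the constraints.

**Lemma 4 (Derivative bounds).** *Fix an interactive protocol with $n$ users using $\mathcal W$, and a point $\theta\in\Theta$.*

*(a) For every $[-1,1]^k$-valued function $\psi$ of the transcript,*

$$
\sum_{i=1}^k\big|\partial_i\,\mathbb E_\theta[\psi_i]\big|\le\sqrt{2n\|\mathcal W\|_*}.
$$

*(b) For every $[0,1]$-valued function $\phi$ of the transcript and every $J\subseteq[k]$,*

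$$
\Big|\sum_{i\in J}\partial_i^2\,\mathbb E_\theta[\phi]\Big|\le\frac{3n}{k}\sqrt{\|\mathcal W\|_{\rm op}\|\mathcal W\|_*}.
$$

*Proof.* Put $G_t=V_t/(1+\langle\theta,V_t\rangle)$ and $S_t=G_1+\dots+G_t$, with $S_0=0$. Each factor of $L$ is affine in $\theta$, so the product rule gives

$$
\partial_iL=L\sum_tG_{t,i},\qquad \partial_i^2L=2L\sum_{s<t}G_{s,i}G_{t,i}.
$$

Let $P$ be the coordinate projection onto $J$. By (3),

$$
\partial_i\mathbb E_\theta[\psi_i]=\mathbb E_\theta[\psi_iS_{n,i}],\qquad
\sum_{i\in J}\partial_i^2\mathbb E_\theta[\phi]=2\,\mathbb E_\theta[\phi R],\qquad
R:=\sum_{t=1}^n\langle PS_{t-1},G_t\rangle. \tag{4}
$$

By (1) and (2), applied to $W_t$,

$$
\mathbb E_\theta[G_t\mid\text{past}]=\frac1{2k}\sum_y\sigma(y)v(y)=0, \tag{5}
$$

$$
\mathbb E_\theta[G_tG_t^\top\mid\text{past}]=\frac1{2k}\sum_y\frac{\sigma(y)v(y)v(y)^\top}{1+\langle\theta,v(y)\rangle}\preceq\frac2kH(W_t). \tag{6}
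$$

By (5), both $S_t$ and $R$ are sums of bounded martingale differences, so their second moments are the sums of those of their terms. Taking traces in (6) gives

$$
\mathbb E_\theta\|S_t\|_2^2\le\frac{2t}{k}\|\mathcal W\|_*. \tag{7}
$$

Since $S_{t-1}$ is determined by the past, (6) and (7) give

$$
\mathbb E_\theta[R^2]=\sum_{t=1}^n\mathbb E_\theta\big[\langle PS_{t-1},G_t\rangle^2\big]
\le\frac2k\|\mathcal W\|_{\rm op}\sum_{t=1}^n\mathbb E_\theta\|S_{t-1}\|_2^2
\le\frac{2n^2}{k^2}\|\mathcal W\|_{\rm op}\|\mathcal W\|_*. \tag{8}
$$

By (4) and Cauchy–Schwarz, the left side of (a) is at most $\mathbb E_\theta\|S_n\|_1\le(k\,\mathbb E_\theta\|S_n\|_2^2)^{1/2}$, and the left side of (b) is at most $2(\mathbb E_\theta[R^2])^{1/2}$. Now apply (7) and (8), noting that $2\sqrt2<3$. ∎

## IV. Learning with interactive protocols

The mean of a good estimator is close to the identity map, so it cannot have small derivatives everywhere.

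*Proof of Theorem 1.* Let $a=6\varepsilon\le3/4$, and let $\hat\theta_i$ be $k\big(\hat{\mathbf p}(2i-1)-\hat{\mathbf p}(2i)\big)$ clipped to $[-a,a]$. For $\theta\in[-a,a]^k$, we have $\theta_i=k\big(\mathbf p_\theta(2i-1)-\mathbf p_\theta(2i)\big)$, and clipping cannot increase the error. Hence

$$
\|\hat\theta-\theta\|_1\le\min\big\{2k\,d_{\rm TV}(\hat{\mathbf p},\mathbf p_\theta),\ 2ka\big\}.
$$

Therefore $m(\theta):=\mathbb E_\theta[\hat\theta]$ satisfies

$$
\|m(\theta)-\theta\|_1\le2k\varepsilon+\frac{2ka}{100}=\Big(\frac13+\frac1{50}\Big)ka.
$$

Let $Z$ be uniform on $[-a,a]^k$, so that $\mathbb E\|Z\|_1=ka/2$. Since $\frac12-\frac13-\frac1{50}>\frac17$,

$$
\frac{ka}7\le\mathbb E\big[\|Z\|_1-\|m(Z)-Z\|_1\big]
\le\mathbb E\sum_i\operatorname{sgn}(Z_i)\,m_i(Z)
=\mathbb E\sum_i(a-|Z_i|)\,\partial_im_i(Z).
$$

The equality is integration by parts in the $i$th coordinate: the function $a-|x|$ vanishes at $\pm a$ and has derivative $-\operatorname{sgn}(x)$.

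By Lemma 4(a) with $\psi=\hat\theta/a$, the right side is at most $a^2\sqrt{2n\|\mathcal W\|_*}$. Thus $n\|\mathcal W\|_*\ge k^2/(98a^2)=k^2/(3528\,\varepsilon^2)$. ∎

## V. Testing with interactive protocols

### A. The general bound: Proof of Theorem 2

Let $a=3\varepsilon\le 3/4$, and let $f(\theta)$ be the probability that the test accepts under $\mathbf p_\theta$. Choose $\theta^*$ to maximize

$$
F(\theta)=f(\theta)+\frac{\|\theta\|_2^2}{2ka^2}\qquad\text{over }[-a,a]^k.
$$

The added term lies in $[0,1/2]$, so $f(\theta^*)\ge F(0)-1/2>1/100$. Hence $\mathbf p_{\theta^*}$ is at distance less than $\varepsilon$ from $\mathbf u$, which means that $\|\theta^*\|_1<2k\varepsilon=2ka/3$. It follows that the set $J=\{i:|\theta_i^*|<a\}$ has more than $k/3$ elements.

For each $i\in J$, the point $\theta^*$ is an interior maximum of $F$ along the $i$th coordinate. So $\partial_i^2F(\theta^*)\le0$, that is, $\partial_i^2f(\theta^*)\le-1/(ka^2)$. Summing over $J$ and applying Lemma 4(b) to the indicator of acceptance,

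$$
\frac1{27\varepsilon^2}=\frac1{3a^2}\le-\sum_{i\in J}\partial_i^2f(\theta^*)\le\frac{3n}k\sqrt{\|\mathcal W\|_{\rm op}\|\mathcal W\|_*}.
$$

This proves Theorem 2. ∎

*Remark (Where did the correlation go?).* The point $\theta^*$ and the set $J$ depend on the test, but not on the transcript. The protocol is therefore analyzed only on independent samples from one distribution, and (5) and (6) hold however the channels are chosen. The score $S_{t-1}$ plays the role of the posterior mean in [1]. Because it is an explicit sum of orthogonal terms, the one-line bound (7) does the work of stages 2 and 3 in Section I-C.

*Remark (Other error probabilities).* Suppose only that $f(0)-f(\theta)\ge\gamma>0$ whenever $d_{\rm TV}(\mathbf p_\theta,\mathbf u)\ge\varepsilon$. Multiplying the added term in $F$ by $\gamma$ gives the bound of Theorem 2 multiplied by $\gamma$.

### B. Bounds for the norms of $H(W)$

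Corollary 3 follows from Theorems 1 and 2 and the next estimates. They are known [1], [2], and we include a proof for completeness.

**Lemma 5 (Norm bounds).** *Every family satisfies $\|\mathcal W\|_{\rm op}\le\min\{2,\|\mathcal W\|_*\}$. Moreover, $\|\mathcal W_\ell\|_*\le2^\ell$ and $\|\mathcal W_\varrho\|_*\le(e^\varrho-1)^2/2$.*

*Proof.* The operator norm of a positive semidefinite matrix is at most its trace. Also, by Cauchy–Schwarz and (1), $\langle z,v(y)\rangle^2\le\sum_iz_i^2|v(y)_i|$ for every $z\in\mathbb R^k$. Since $\sum_y\sigma(y)|v(y)_i|\le2$, we get $z^\top H(W)z\le2\|z\|_2^2$.

Next, $\operatorname{tr}H(W)=\sum_y\sigma(y)\|v(y)\|_2^2$. Each term is at most $\sigma(y)\|v(y)\|_\infty\|v(y)\|_1\le1$, which gives the bound for $\mathcal W_\ell$. For $W\in\mathcal W_\varrho$,

$$
|v(y)_i|\le(e^\varrho-1)\,\frac{\min_xW(y\mid x)}{\sigma(y)}\le\frac{e^\varrho-1}{2k}.
$$

As $\sum_y\sigma(y)=2k$, the trace is at most $(e^\varrho-1)^2/2$. ∎

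### C. The bound for noninteractive protocols

Interaction lets a user align $H(W_t)$ with $S_{t-1}$, which is why the operator norm appears in (8). Without that freedom, the same proof gives the bound of [2].

**Proposition 6.** *Let $0<\varepsilon\le1/4$. Every public-coin noninteractive $(n,\varepsilon)$-test using $\mathcal W$ has $n\ge k/(81\,\varepsilon^2\|\mathcal W\|_F)$.*

*Proof.* Given $U$, the channels are fixed and the vectors $G_t$ are independent and centered. By (6) and Cauchy–Schwarz for the trace inner product,

$$
\mathbb E_\theta\big[\langle PS_{t-1},G_t\rangle^2\,\big|\,U\big]\le\frac4{k^2}\sum_{s<t}\operatorname{tr}\big(PH(W_t)P\,H(W_s)\big)\le\frac{4(t-1)}{k^2}\|\mathcal W\|_F^2.
$$

So (8) holds with $\|\mathcal W\|_F^2$ in place of $\|\mathcal W\|_{\rm op}\|\mathcal W\|_*$. The rest of the proofs of Lemma 4(b) and Theorem 2 is unchanged. ∎
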